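# Virtual Gravitons and their Unitary Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** With more than two large extra dimensions, virtual graviton exchange depends on the ultraviolet completion of gravity. Fixed-point running makes it finite, but the resulting kernel cannot combine its $s^{-2}$ fall-off with analyticity and a positive absorptive part. We construct closed-form amplitudes for fermions and gauge bosons which contain the Kaluza–Klein tower, have positive absorptive parts in all channels and for all spins, are Regge bounded, and show fixed-point scaling. We also prove that no completion obeying positivity and causality can cancel the signal. A universal dimension-8 coefficient must exceed 55% of its sharp-cutoff value, and every value above the sharp-cutoff one is realized.

---

If gravity propagates in $n$ flat extra dimensions [1], a tower of Kaluza–Klein (KK) gravitons contributes to Drell–Yan and diphoton production. The amplitude is a kernel $\mathcal S(s)$ times a product $\mathcal T$ of two energy-momentum tensors [2]. For $n>2$ the sum over the tower diverges like a power, so $\mathcal S(0)$ is usually left free or estimated with a cutoff [3].

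Gerwick and Plehn [4], building on Ref. [5], let a gravitational fixed point regulate this sum. For a fundamental Planck scale $M_\star$ and a transition scale $\Lambda$ they find

$$
|\mathcal S(0)|=F_\Lambda\left(1+\frac{n-2}{4}\right),\qquad 
F_\Lambda\equiv\frac{S_{n-1}}{n-2}\,\frac{\Lambda^{n-2}}{M_\star^{n+2}},\qquad S_{n-1}=\frac{2\pi^{n/2}}{\Gamma(n/2)} .
\tag{1}
$$

Here $F_\Lambda$ is the sharp-cutoff value. They infer perturbative unitarity from the fall-off $\mathcal S\sim s^{-2}$. The most complete version of this calculation, including the energy dependence, is Ref. [6]. It leaves three problems:

1. The fall-off limits the size of a partial wave, but unitarity also fixes the sign of its absorptive part. We will see that the two requirements conflict.
2. In the crossed channel any amplitude of the form $\mathcal S\,\mathcal T$ grows with the fourth power of the energy at fixed momentum transfer. This is too fast for the usual dispersion relations.
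3. Eq. (1) identifies the renormalization scale with the KK mass, and such identifications can fail [7]. Nothing in the argument prevents another completion from cancelling the signal.

Recent work computes the ingredients of amplitudes directly from flow equations, but it does so in four dimensions and leaves unitarity and causality unsettled [7, 8].

We address all three problems at leading order in the coupling. Section 1 states the conditions on a completion. In Section 2 we derive lower bounds on the signal from these conditions alone, eqs. (13) and (18). In Section 3 we construct amplitudes which meet all conditions and have fixed-point scaling, eq. (21).

The tools of Section 2 come from the positivity program. The sign of dimension-8 operators follows from Ref. [9], and has been studied for photons and for Drell–Yan production [10]. Retaining a known low-energy cut is the idea of Ref. [11]. Sum rules from crossing were developed in Ref. [12] and extended to gravity in Ref. [13]. To our knowledge neither the bounds for the KK tower nor the amplitudes below have appeared before.

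## 1 Virtual gravitons

Throughout we take $n>2$, treat the tower as a continuum, and neglect Standard Model masses and couplings. It is convenient to work with $F=-\mathcal S$,

$$
F(s)=\int dm^2\,\frac{\rho(m^2)}{m^2-s-i0},\qquad 
\rho_0(m^2)=\frac{S_{n-1}}{2M_\star^{n+2}}\;m^{n-2},
\tag{2}
$$

where $\rho=\rho_0$ in the effective theory. A sharp cutoff gives $F(0)=F_\Lambda$. The fixed-point weight

$$
\rho(m^2)=\rho_0(m^2)\,\min\left\{1,(\Lambda/m)^{n+2}\right\}
\tag{3}
$$

gives eq. (1).

### 1.1 Helicity amplitudes

Let $a,b$ label particles of positive helicity, $h=1/2$ for fermions and $h=1$ for gauge bosons. Their CPT conjugates are $\bar a,\bar b$. For $a\bar a\to b\bar b$ with $t=(p_a-p_b)^2$, the Feynman rules of Ref. [2] give

$$
\mathcal A=\mathcal T_{ab}\,F(s),\qquad \mathcal T_{ab}=h_ah_b\,s^2\,d^2_{2h_a,2h_b}(\theta).
\tag{4}
$$

For $a=b$ the diagram with $s\leftrightarrow t$ has to be added.

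The $t$ channel is the elastic process $a\bar b\to a\bar b$ with opposite helicities. The $u$ channel is $ab\to ab$ with equal helicities. In each channel we write $w=\cos^2(\theta/2)$ for the scattering angle $\theta$, so $w=-u/s$ in the $s$ channel and $w=-u/t$ in the $t$ channel. Up to helicity phases the prefactors are

| pair | $\mathcal T_{ab}$ | in the $t$ channel |
|---|---|---|
| two gauge bosons | $u^2$ | $t^2\,d^2_{22}$ |
| gauge boson and fermion | $(u^3t)^{1/2}$ | $t^2\,d^{3/2}_{3/2,3/2}$ |
| two fermions | $u(u-3t)/4$ | $t^2\,d^1_{11}\,(3+w)/4$ |

We will also use

$$
d^J_{\lambda\lambda}(\theta)=w^\lambda D_J(z),\qquad D_J(z)=P^{(0,2\lambda)}_{J-\lambda}(1-2z),\qquad z=1-w ,
\tag{5}
$$

with Jacobi polynomials normalized to $D_J(0)=1$. For $\lambda=0$ they are the Legendre polynomials $P_J(1-2z)$.

### 1.2 Unitarity and causality

By a *completion* we mean a set of crossing-symmetric amplitudes with three properties.

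- **(A) Spectrum.** Below a threshold $\Lambda^2$ the only singularities, in any channel, are those of KK graviton exchange with $\rho=\rho_0$.
- **(B) Unitarity.** In every channel the absorptive part of each partial wave is a positive semidefinite matrix on the two-particle states.
- **(C) Causality.** At fixed $s\in(-\Lambda^2,0]$ the amplitude, with its kinematic factors removed, is analytic in $t$ off the real axis, and $\mathcal A/t^2\to0$ for $|t|\to\infty$. The same holds with $s\leftrightarrow t$.

Condition (A) means that loops of light particles are neglected, as in Refs. [4–6]. Condition (B) is the form unitarity takes at that order. Condition (C) is the standard Regge assumption. It agrees with transplanckian eikonal scattering, whose forward amplitude grows like the power $1+2/n<2$ of the squared energy [14].

We do not assume the factorized form of eq. (4), and arbitrary contact terms are allowed. We call a completion *universal* if its dimension-8 term is $\mathcal T_{ab}F(0)$ with one number $F(0)$ for all species. This is the case considered in Refs. [2–6].

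A kernel depending only on $s$ cannot meet these conditions and fall like $s^{-2}$. This is the Källén–Lehmann argument [15], applied to a physical amplitude. Suppose $F$ is analytic off the positive axis and vanishes at infinity. Then it has the form of eq. (2), and (B) for $a\bar a\to a\bar a$ requires $\rho\ge0$. Hence

$$
F(-q^2)\;\ge\;\frac{1}{\Lambda^2+q^2}\int_0^{\Lambda^2}dm^2\,\rho_0 ,
\tag{6}
$$

which excludes a fall-off like $q^{-4}$. The kernels of Refs. [4, 6] with this fall-off therefore violate either positivity or analyticity. The kernel defined by eqs. (2) and (3) has both properties, but it falls only like $1/s$, so its amplitude grows like $s$.

## 2 Minimal signal

The idea is to evaluate one amplitude in two ways. Seen from the annihilation channel, the light gravitons produce a known momentum dependence. In the elastic channels this dependence has to be supplied by heavy states, and all of them add to the dimension-8 coefficient with the same sign.

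The known input is

$$
\Delta(q^2)=\int_0^{\Lambda^2}\frac{dm^2\rho_0}{m^2}\,\frac{q^2}{m^2+q^2},\qquad 
\Delta\!\left(\frac{\Lambda^2}{r}\right)=\kappa_n(r)F_\Lambda,\qquad
\kappa_n(r)=(n-2)\int_0^1\frac{y^{n-3}\,dy}{1+ry^2}.
\tag{7}
$$

Explicitly, $\kappa_3=\arctan(\sqrt r)/\sqrt r$, $\kappa_4=\ln(1+r)/r$ and $\kappa_{n+2}=n(1-\kappa_n)/[(n-2)r]$. For all $n$ we have $1/(1+r)<\kappa_n<1$.

### 2.1 Photons

For photons, angular momentum conservation and Bose symmetry give $\mathcal A=u^2f(s,t)$ with $f(s,t)=f(t,s)$. Graviton exchange corresponds to $f=F(s)+F(t)$. We therefore define $F_\gamma=f(0,0)/2$, which equals $F(0)$ in a universal completion.

By (C), $f$ obeys an unsubtracted dispersion relation at fixed $s\le0$,

$$
f(s,t)=\int_0^{\Lambda^2}\frac{dm^2\rho_0}{m^2-t}
+\left\langle\frac{m^2D_J(-s/m^2)}{m^2-t}\right\rangle_t
+\left\langle\frac{m^2P_J(1+2s/m^2)}{m^2-u}\right\rangle_u ,
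\tag{8}
$$

with $\lambda=2$. The brackets denote a sum over $J$ and an integral over $m\ge\Lambda$ in the indicated channel. Their weights are the absorptive partial waves up to positive factors, so they are non-negative by (B). At the origin

$$
2F_\gamma=F_\Lambda+W,\qquad W=\langle1\rangle_t+\langle1\rangle_u .
\tag{9}
$$

In particular $W$ is finite. The kernels below are bounded, so all sums converge absolutely.

Eq. (9) is the optical theorem and already gives $F_\gamma\ge F_\Lambda/2$. To go further we insert eq. (8) on both sides of $f(-q^2,0)=f(0,-q^2)$. With $z=q^2/m^2$ this gives

$$
\Delta(q^2)=\left\langle\frac1{1+z}-D_J(z)\right\rangle_t+\left\langle\frac{1-P_J(1-2z)}{1-z}\right\rangle_u .
\tag{10}
$$

We now need bounds on the angular functions which hold for all spins. Let $U$ be a rotation by $2\pi/3$ about an axis at an angle $\beta$ to the quantization axis. For integer spin $U^3=1$, so $(1+\zeta U+\zeta^*U^\dagger)/3$ is a projector for each cube root of unity $\zeta$.

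As an $SU(2)$ matrix, $U$ has the upper left entry $\alpha=(1-i\sqrt3\cos\beta)/2$. Its diagonal matrix elements are $\langle J\lambda|U|J\lambda\rangle=\alpha^{2\lambda}D_J(z)$ with $z=1-|\alpha|^2$. Varying $\beta$ covers $0\le z\le3/4$, and positivity of the projector means

$$
1+2\,\mathrm{Re}\big(\zeta\alpha^{2\lambda}\big)\,D_J(z)\ge0 .
\tag{11}
$$

For $\lambda=0$ we take $\zeta=1$. For $\lambda=2$ and $z\le1/4$ we write $\alpha=\sqrt w\,e^{-i\varphi}$. Then $\cos\varphi=1/(2\sqrt w)$, so $54^\circ<\varphi\le60^\circ$. The choice $\zeta=e^{4\pi i/3}$ gives

$$
\mathrm{Re}(\zeta\alpha^4)=w^2\cos(240^\circ-4\varphi)\ge\tfrac9{16}\cos24^\circ>\tfrac12 .
$$

For all $J$ we conclude

$$
P_J(1-2z)\ge-\tfrac12\quad(z\le\tfrac34),\qquad\qquad D_J(z)\ge-1\quad(\lambda=2,\ z\le\tfrac14).
\tag{12}
$$

At $q^2=\Lambda^2/4$ all heavy states have $z\le1/4$, so both kernels in eq. (10) are at most 2. Thus $W\ge\Delta/2$, and every completion satisfies

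$$
\boxed{\;F_\gamma\ge c_nF_\Lambda,\qquad c_n=\frac12+\frac{\kappa_n(4)}4>0.55\;}
\tag{13}
$$

The same bound holds for any other single gauge boson.

### 2.2 Fermions

In a universal completion eq. (13) also bounds the Drell–Yan kernel. Without universality the fermions need their own argument.

Consider any set of $N$ Weyl fermions and write $\mathcal A(a\bar a\to b\bar b)=u\,\Phi_{ab}(s,t)$. Graviton exchange gives $\Phi_{ab}=-(t+s/4)F(s)$, plus the $s\leftrightarrow t$ term if $a=b$. We define

$$
F_{ab}=-\partial_t\Phi_{ab}(0,0).
$$

For $a\ne b$ this is the coefficient of the spin-2 part of the dimension-8 amplitude. Dimension-6 operators do not contribute to it.

The sum $\Phi=\sum_{a,b}\Phi_{ab}$ has non-negative weights in all three channels. In the $t$ and $u$ channels it is a sum of elastic amplitudes. In the $s$ channel it is the elastic amplitude of the state $\sum_a|a\bar a\rangle$. Condition (C) allows one subtraction, so with $\lambda=1$

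$$
\begin{aligned}
\Phi&\doteq\left\langle\frac{m^4P_J(1+2s/m^2)}{m^2-u}\right\rangle_u-\left\langle\frac{m^4D_J(-s/m^2)}{m^2-t}\right\rangle_t &&\text{at fixed }s,\\
\Phi&\doteq\left\langle\frac{(-1)^Jm^4P_J(1+2t/m^2)}{m^2-u}\right\rangle_u-\left\langle\frac{m^4D_J(-t/m^2)}{m^2-s}\right\rangle_s &&\text{at fixed }t .
\end{aligned}
\tag{14}
$$

The sign $\doteq$ means that differences taken at fixed $s$, or at fixed $t$, agree.

This time the brackets include the light gravitons. They have $D_2=1-4z$, with weight $N^2\rho_0/(4m^2)$ in the $s$ channel and $N\rho_0/(4m^2)$ in the $t$ channel. Let $W$ again be the total heavy weight in the $t$ and $u$ channels. The first line of eq. (14) gives

$$
\sum_{a,b}F_{ab}=\frac N4F_\Lambda+W .
\tag{15}
$$

Both subtraction terms drop out of the double difference

$$
\frac{1}{q^2}\Big[\Phi(-q^2,-q^2)-\Phi(-q^2,0)-\Phi(0,-q^2)+\Phi(0,0)\Big].
$$

We evaluate it with each line of eq. (14) and equate the results. The even spins in the $u$ channel cancel, leaving

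$$
\left\langle\frac{1-D_J}{1+z}\right\rangle_s=\left\langle\frac{1-D_J}{1+z}\right\rangle_t
+\left\langle\frac2{1-z}-\frac{2P_J(1-2z)}{(1-z)(1-2z)}\right\rangle_{u,\ J\text{ odd}} .
\tag{16}
$$

The light gravitons contribute $N^2\Delta$ on the left and $N\Delta$ on the right.

For the heavy states we use Sonin's method [16]. For $\lambda=1$ the Jacobi equation is

$$
z(1-z)D_J''+(1-4z)D_J'+\gamma D_J=0,\qquad \gamma=(J-1)(J+2).
$$

For $J>1$ it implies

$$
\frac{d}{dz}\left[D_J^2+\frac{z(1-z)}\gamma D_J'^2\right]=\frac{6z-1}\gamma\,D_J'^2 .
\tag{17}
$$

The square bracket starts at 1 and does not increase up to $z=1/6$. Since also $D_1=1$, we have $|D_J|\le1$ on this interval for all $J$.

Now set $q^2=\Lambda^2/6$. The heavy states on the left of eq. (16) contribute non-negatively. On the right, the $t$-channel kernel is at most 2. By eq. (12) the $u$-channel kernel is at most $12/5+9/5=21/5$. It follows that $W\ge\frac5{21}(N^2-N)\Delta$. Inserting this in eq. (15) and using $\frac5{21}\kappa_n<\frac14$, we find for every completion and every $N$

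$$
\boxed{\;\frac1{N^2}\sum_{a,b}F_{ab}\ge c_n'F_\Lambda,\qquad c_n'=\frac5{21}\,\kappa_n(6)\;}
\tag{18}
$$

The optical theorem alone gives $F_\Lambda/(4N)$, which is $F_\Lambda/180$ for the 45 Weyl fermions of the Standard Model.

### 2.3 Collider observables

The constants are as follows, with the bounds rounded down.

| $n$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| estimate of eq. (1), in units of $F_\Lambda$ | 1.25 | 1.5 | 1.75 | 2 | 2.25 |
| $c_n$ | 0.638 | 0.600 | 0.583 | 0.574 | 0.569 |
| $c_n'$ | 0.115 | 0.077 | 0.061 | 0.053 | 0.049 |
| $c_n^{1/(n+2)}$ | 0.91 | 0.91 | 0.92 | 0.93 | 0.93 |

These bounds have several consequences:

- In a universal completion $\mathcal S(0)$ is negative and bounded away from zero. Contact terms cannot cancel the tower.
- Suppose a search at energies well below $\Lambda$ finds $|\mathcal S(0)|<4\pi/M_{\rm eff}^4$. Then every universal completion obeys
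$$
M_\star^{n+2}>c_n\,\frac{S_{n-1}}{4\pi(n-2)}\,\Lambda^{n-2}M_{\rm eff}^4 .
\tag{19}
$$
At given $\Lambda$, the limit on $M_\star$ obtained with a sharp cutoff therefore survives with a loss of less than 9%.
- In eq. (10), heavy spin-2 states in the $t$ channel contribute negatively, and spin-0 states in the $u$ channel do not contribute. The remaining partial waves must carry a weight of at least $(2c_n-1)F_\Lambda$. An amplitude of the form of eq. (4) has no such partial waves, so it is never a completion.

## 3 Ultraviolet completion

The last observation suggests that the kernel has to depend on $t$ as well as $s$. This dependence must leave the light gravitons with pure spin 2. We achieve this by placing each KK mode on its own Regge trajectory.

The trajectories we use have an accumulation point, as in the Coon amplitude and in products of poles [17]. Other hypergeometric amplitudes with positive residues appear in Ref. [18]. A different route to finite amplitudes in four dimensions uses form factors with complex poles [19].

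### 3.1 Two-variable kernel

We choose two scales $L\ge3\Lambda^2$ and $M\ge\Lambda$ and define

$$
x=\frac{t+L}{M^2+L},\qquad L_m=\max(L,m^2),\qquad \nu=\frac{2(m^2-s)}{L_m-s},
$$

together with the Lerch function

$$
\Psi(\nu,x)=\int_0^1\frac{y^{\nu-1}\,dy}{1-xy}=\sum_{k\ge0}\frac{x^k}{k+\nu}.
\tag{20}
$$

The integral applies for $\mathrm{Re}\,\nu>0$ and the series for $|x|<1$.

The weight $\rho$ may be any bounded, piecewise smooth, non-negative function which equals $\rho_0$ below $\Lambda^2$. At large $m$ we require $\rho$ and $m^2\rho'$ to be $O(m^{-4})$. This is the fall-off produced by the fixed point, as in eq. (3), and it makes $R=\int dm^2\rho$ finite.

In every diagram of eq. (4) we now replace $F(s)$ by

$$
\boxed{\;\mathcal F(s,t)=\int_0^\infty dm^2\,\rho(m^2)\,\frac{2\,\Psi(\nu,x)}{L_m-s}\;}
\tag{21}
$$

The resulting amplitudes are crossing symmetric by construction. We will show that they satisfy (A), (B) and (C) and have fixed-point scaling.

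For $|x|<1$ each mode contributes a sum of poles,

$$
\frac{2\,\Psi(\nu,x)}{L_m-s}=\sum_{k\ge0}\frac2{k+2}\,\frac{x^k}{s_k-s},\qquad s_k=\frac{kL_m+2m^2}{k+2}.
\tag{22}
$$

The term $k=0$ is the KK propagator, and all other poles have $s_k\ge L/3\ge\Lambda^2$. For $m^2\ge L$ we have $\nu=2$, and the sum is $2\Psi(2,x)/(m^2-s)$.

The recursion

$$
\Psi(\nu,x)=\frac1\nu+x\,\Psi(\nu+1,x)
\tag{23}
$$

continues $\Psi$ to all $\nu$ for $x\notin[1,\infty)$. Its only poles are at $\nu=-k$, that is at $s=s_k$. Hence $\mathcal F$ is analytic for $s\notin[0,\infty)$ and $t\notin[M^2,\infty)$. It is finite at $s=0$ because $\int dm^2\rho/m^2$ converges for $n>2$.

### 3.2 Partial waves

Call a function $g(w)$ *positive* if it is a power series with non-negative coefficients which converges at $w=1$. Sums, products and exponentials of positive functions are positive.

A positive function has non-negative Legendre coefficients $g_\ell$. This follows from $w=(P_0+P_1)/2$ and $(2\ell+1)P_1P_\ell=(\ell+1)P_{\ell+1}+\ell P_{\ell-1}$. The Clebsch–Gordan series then gives

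$$
g(w)\,d^j_{\lambda\lambda'}=\sum_J\Big[\sum_\ell g_\ell\,\langle j\lambda;\ell0|J\lambda\rangle\langle j\lambda';\ell0|J\lambda'\rangle\Big]d^J_{\lambda\lambda'} .
\tag{24}
$$

The square bracket is a positive semidefinite matrix in $\lambda,\lambda'$. By eq. (4) and the table in Section 1.1, it therefore suffices for (B) that the absorptive parts of $\mathcal F$ are positive functions.

In the physical $s$ channel

$$
x=\frac{L-s+sw}{M^2+L}\;\le\; x_0\equiv\frac L{M^2+L}<1 .
$$

For $s<L$ we also have $x\ge0$, so we can integrate eq. (22) over $m^2$. For $s>L$ the modes with $m^2<L$ have $\nu>2$ and are real. With $\rho=0$ at negative arguments, the result is

$$
\frac1\pi\,\mathrm{Im}\,\mathcal F=
\begin{cases}
\displaystyle\sum_{k\ge0}x^k\,\rho\!\left(s-\tfrac k2(L-s)\right) & s<L,\\[3mm]
2\,\Psi(2,x)\,\rho(s) & s>L .
\end{cases}
\tag{25}
$$

For $s<\Lambda^2$ only $k=0$ contributes, and we recover $\rho_0(s)$ without any $t$ dependence. The cut in $t$ starts at $M^2\ge\Lambda^2$, and there is no cut in $u$. This proves (A).

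For $s<L$ the variable $x$ is itself a positive function of $w$, so the first line of eq. (25) is positive. For $s>L$ the denominator in eq. (20) has the form $1-xy=A-Bw$, with $B\ge0$ and $A-B=1-x_0y>0$. The geometric series in $Bw/A$ shows that the second line is positive as well.

In the physical $t$ channel $s=-t(1-w)\le0$, so $0<\nu\le2$ for $m>0$. The substitution $y=1/x'$ turns eq. (20) into

$$
\Psi(\nu,x)=\int_1^\infty dx'\,\frac{x'^{-\nu}}{x'-x}.
$$

For $t>M^2$, which means $x>1$, this gives

$$
\frac1\pi\,\mathrm{Im}\,\mathcal F=\frac2{x^2}\int\frac{dm^2\,\rho(m^2)}{L_m+t-tw}\,
\exp\left[\frac{2(L_m-m^2)\ln x}{L_m+t-tw}\right].
\tag{26}
$$

The function $1/(L_m+t-tw)$ is positive, and its coefficient in the exponent is non-negative. So eq. (26) is positive.

The full absorptive matrix for opposite helicities has two parts. The annihilation diagrams contribute the positive semidefinite matrix from eq. (25). The exchange diagrams contribute the non-negative diagonal matrix from eq. (26). For equal helicities the absorptive part vanishes. This proves (B) for all energies and spins.

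### 3.3 Fixed-point scaling

For the high-energy limits we need one estimate. Let $|x|\ge2$ and $\mathrm{Im}\,x\ge0$; the lower half plane follows by conjugation. We move the contour in eq. (20) to the ray $\arg y=\pi/4$, followed by the unit circle back to $y=1$. This does not cross the pole at $y=1/x$.

On the ray $|1-xy|\ge c\,(1+|xy|)$ with a constant $c>0$, and on the arc $|1-xy|\ge|x|/2$. For $\nu$ in a bounded subset of $\mathrm{Re}\,\nu>0$ we obtain

$$
|\Psi(\nu,x)|\le C\int_0^1\frac{r^{\mathrm{Re}\,\nu-1}\,dr}{1+|x|r}+\frac C{|x|} .
\tag{27}
$$

Three limits follow.

First, let $|t|\to\infty$ at fixed $s\le0$. By eq. (27) the integrand of eq. (21) tends to zero and is bounded by a constant times $\rho/(m^2-s)$. Dominated convergence gives $\mathcal F\to0$.

Second, let $|s|\to\infty$ at fixed $t\le0$. For the modes with $m^2<L$ we have $\nu\to2$ uniformly. For the others we use

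$$
s\int_L^\infty\frac{dm^2\rho}{m^2-s}+\int_L^\infty dm^2\rho=\int_L^\infty\frac{dm^2\,m^2\rho}{m^2-s}=O\!\left(\frac{\ln|s|}{|s|}\right).
$$

This estimate also holds on the cut, because of the assumed fall-off of $\rho$ and $\rho'$. Thus $s\mathcal F\to-2R\,\Psi(2,x)$. Since $\mathcal T_{ab}$ grows at most quadratically, the first two limits prove (C).

Third, let $s$ and $t$ both become large. Eqs. (23) and (27) give

$$
x\Psi(\nu,x)=\Psi(\nu-1,x)-\frac1{\nu-1}\;\longrightarrow\;-1
$$

uniformly in $m$. At fixed angle, in any of the three physical regions, we therefore find

$$
\boxed{\;\mathcal F(s,t)\simeq\frac{2R\,(M^2+L)}{s\,t}\;}
\tag{28}
$$

All amplitudes $\mathcal T_{ab}\mathcal F$ thus approach functions of the angle alone. This is the $s^{-2}$ scaling sought in Refs. [4, 6], and it is tree unitarity in the sense of Ref. [20]. Eq. (6) is respected because the second power of the energy comes from the crossed channel.

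At the origin, eq. (22) and $s_k\ge m^2$ give

$$
F(0)\le\mathcal F(0,0)\le2\,\Psi(2,x_0)\,F(0),
\tag{29}
$$

with $F(0)$ from eq. (2). The factor $2\Psi(2,x_0)$ tends to 1 for $M\to\infty$.

The completed amplitudes have the following features:

- For $M\to\infty$ at fixed $s$ and $t$, only $k=0$ survives in eq. (22), and $\mathcal F\to F(s)$. With the weight of eq. (3) we recover eq. (1).
- Multiplying the part of eq. (3) above $\Lambda$ by $\epsilon>0$ gives $F(0)=F_\Lambda[1+\epsilon(n-2)/4]$. By eq. (29) and continuity in $\epsilon$, suitable $\epsilon$ and finite $M$ realize every value $\mathcal F(0,0)>F_\Lambda$. Fixed-point scaling alone therefore does not determine the coefficient.
- Together with eq. (13), this places the infimum of $F(0)/F_\Lambda$ over all universal completions in the interval $[c_n,1]$.
- The absorptive parts in eqs. (25) and (26) are locally bounded functions, so there are no resonance poles. The steps at $s=L$ and $t=M^2$ can be smoothed by averaging over $L$ and $M$, which preserves (A), (B), (C) and the scaling.
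- The Drell–Yan amplitude is $u(u-3t)\,\mathcal F/4$. It is a pure $d$ wave at low energies and becomes proportional to $u(u-3t)/(st)$ at high energies. The onset of scaling thus shows up in the angular distribution.

## 4 Outlook

Virtual graviton exchange is ultraviolet sensitive, but its strength is not arbitrary. Given the threshold of new physics, positivity and causality enforce a minimal dimension-8 signal. For universal completions we have located this minimum within a factor of two, which corresponds to 9% in $M_\star$. Fixed-point scaling is compatible with the same principles once the kernel depends on both $s$ and $t$, and eq. (21) is an explicit example.

Several questions remain open. We have not determined the optimal constants in eqs. (13) and (18). Without universality, eq. (18) bounds a flavor average and not an individual channel.

Eq. (21) is a set of consistent four-point amplitudes and is not derived from a flow equation. Its accumulation point at $s=L$ becomes an essential singularity for unphysical momentum transfers $t<-M^2-2L$, outside the range needed in (C).

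Finally, we have proved positivity and not the nonlinear unitarity condition. The forward peak in eq. (28) makes the annihilation partial waves grow logarithmically, as $W$ exchange does in the Standard Model. Small-angle elastic scattering far above $M_\star$ still requires eikonal resummation [14]. A future calculation of the full amplitude at the fixed point can be checked against the sum rules in eqs. (10) and (16).

## References

[1] N. Arkani-Hamed, S. Dimopoulos and G. Dvali, hep-ph/9803315.

[2] G. F. Giudice, R. Rattazzi and J. D. Wells, hep-ph/9811291; T. Han, J. D. Lykken and R.-J. Zhang, hep-ph/9811350; J. L. Hewett, hep-ph/9811356.

[3] G. F. Giudice and A. Strumia, hep-ph/0301232; R. Franceschini, P. P. Giardino, G. F. Giudice, P. Lodone and A. Strumia, arXiv:1101.4919.

[4] E. Gerwick and T. Plehn, arXiv:0912.2653.

[5] D. F. Litim and T. Plehn, arXiv:0707.3983; J. L. Hewett and T. G. Rizzo, arXiv:0707.3182.

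[6] E. Gerwick, D. Litim and T. Plehn, arXiv:1101.5548.

[7] B. Knorr, arXiv:2602.21285.

[8] A. P. Chiesa, J. M. Pawlowski and M. Reichert, arXiv:2603.10168; T. Eckert and B. Knorr, arXiv:2610.29717; A. Eichhorn, arXiv:2606.21522.

[9] A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, hep-th/0602178.

[10] J. Henriksson, B. McPeak, F. Russo and A. Vichi, arXiv:2107.13009; X. Li, K. Mimasu, K. Yamashita, C. Yang, C. Zhang and S.-Y. Zhou, arXiv:2204.13121.

[11] B. Bellazzini, arXiv:1605.06111; C. de Rham, S. Melville and A. J. Tolley, arXiv:1710.09611.

[12] A. J. Tolley, Z.-Y. Wang and S.-Y. Zhou, arXiv:2011.02400; S. Caron-Huot and V. Van Duong, arXiv:2011.02957; J. Albert and L. Rastelli, arXiv:2203.11950.

[13] S. Caron-Huot, D. Mazáč, L. Rastelli and D. Simmons-Duffin, arXiv:2102.08951; S. Caron-Huot and Y.-Z. Li, arXiv:2408.06440.

[14] G. F. Giudice, R. Rattazzi and J. D. Wells, hep-ph/0112161.

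[15] G. Källén, Helv. Phys. Acta 25 (1952) 417; H. Lehmann, Nuovo Cim. 11 (1954) 342.

[16] G. Szegő, *Orthogonal Polynomials*, American Mathematical Society, Chapter 7.

[17] D. D. Coon, Phys. Lett. B 29 (1969) 669; Y.-t. Huang and G. N. Remmen, arXiv:2203.00696; C. Fernandez, A. Pomarol, F. Riva and F. Sciotti, arXiv:2211.12488.

[18] C. Cheung and G. N. Remmen, arXiv:2302.12263; K. Häring and A. Zhiboedov, arXiv:2311.13631.

[19] T. Draper, B. Knorr, C. Ripken and F. Saueressig, arXiv:2007.00733.

[20] J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. D 10 (1974) 1145.
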